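\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\clos}{\operatorname{clos}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newenvironment{stmt}[1]{\head{#1}\itshape}{\par\medskip}
\newcommand{\pf}{\par{\bf Proof.}\ }

\begin{document}

\title[Fourier multipliers for weights with many singularities]
{Fourier multipliers for weighted $L^2$ spaces\\ with many singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all Fourier multipliers of $L^2(\T,w)$, by capacities and equivalently by tests on intervals, when $w$ has finitely many singular points and takes comparable values at comparable distances from each of them. Zeros, poles and oscillating singularities may be mixed freely. These weights have the Spectral Localization Property, as do all integrable products of real powers of rotated L\'evy-Khinchin-Schoenberg (LKS) weights with disjoint zero sets. This extends theorems of Nikolski and Verbitsky. For infinite superpositions of LKS singularities we prove the sliced decomposition which they conjectured. In the opposite direction, a single singular point can produce a hidden spectrum, both for a symmetric monotone weight and for a Muckenhoupt weight.
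\end{abstract}

\maketitle

\section{Introduction: singularities of a weight\\ and the hidden spectrum of multipliers}

Let $\T=\mathbb{R}/2\pi\Z$, and let $|t|$ be the distance from $t\in\T$ to $0$. A \emph{weight} is a nonzero function $0\le w\in L^1(\T)$. For weights $u,v$ we write $\lambda\in\Mult(u,v)$ if
$$T_\lambda\colon e^{int}\longmapsto\lambda_ne^{int}\qquad(n\in\Z)$$
extends to a bounded operator $L^2(u)\to L^2(v)$. Its norm is denoted by $\|\lambda\|_{u\to v}$. Such sequences are bounded, and $\Mult(w)=\Mult(w,w)$ is a Banach algebra.

The weight $w$ has the \emph{Spectral Localization Property} (SLP) of \cite{Nik2009} if $1/\lambda\in\Mult(w)$ whenever $\lambda\in\Mult(w)$ and $\inf|\lambda_n|>0$. In other words, no multiplier has spectrum outside $\clos\{\lambda_n\}$. We call the SLP \emph{uniform} if
$$\sup\big\{\|1/\lambda\|_{w\to w}:\ \|\lambda\|_{w\to w}\le1,\ \inf|\lambda_n|\ge\delta\big\}<\infty\qquad(0<\delta\le1).$$
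A point is \emph{singular} for $w$ if it has no neighborhood on which $w\approx1$. The singular points form a closed set $\Sigma(w)$.

Multipliers for a single power singularity were studied in \cite{DH1959} and \cite{MWY1983}. The work closest to ours is that of Nikolski and Verbitsky \cite{NV2014} on \emph{LKS weights}
\begin{equation}\label{lks}
\psi(t)=\sum_{k\ge1}c_k|1-e^{ikt}|^2,\qquad c_k\ge0,\quad0<\sum c_k<\infty.
\end{equation}
They characterize $\Mult(\psi)$ by a capacitary inequality, prove the uniform SLP, and show that $\dim\Mult(\psi)<\infty$ if $1/\psi\notin L^1$. Their proofs also cover any number of power singularities of one order, and two power zeros (or two poles) of different orders. They suggest informally that finitely many well-behaved singularities never produce a hidden spectrum, whereas a dense set of them can \cite{Nik2009}. This raises the question
\begin{center}
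\emph{how well must the singularities behave, and what are the multipliers then?}
\end{center}

We call a singular point $\xi$ \emph{moderate} if, for all small $t\ne0$,
\begin{equation}\label{mod}
w(\xi+s)\le Cw(\xi+t)\qquad\text{whenever}\quad|t|/2\le|s|\le2|t|.
\end{equation}
Neither monotonicity nor $(A_2)$ is required. Examples are all the weights $\prod_j|t-\xi_j|^{\alpha_j}$ with $\alpha_j>-1$, and weights such as $|t|^{\frac12\sin\log\log(10/|t|)}$ which oscillate between a zero and a pole. We say that $\xi$ is \emph{of LKS type} if $w(\xi+t)\approx\psi(t)^s$ for small $t$, with $\psi$ as in \eqref{lks} and $s\in\mathbb{R}$. Our answer is as follows:
\begin{itemize}
\item[--] the uniform SLP holds if $w$ has finitely many singular points, each moderate or of LKS type; if all are moderate, $\Mult(w)$ has a complete explicit description (Theorems 4.2 and 4.5);
\item[--] in particular, every piecewise monotone $(A_2)$ weight has the SLP (Corollary 4.6);
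\item[--] neither monotonicity nor $(A_2)$ is sufficient by itself, even when there is only one singular point (Theorem 6.1).
\end{itemize}

In Section 2 we show that the SLP passes to products of arbitrary weights with disjoint singular sets. We also extend the finite-dimensionality alternative of \cite{NV2014} to every weight with $\Sigma(w)\ne\T$.

Section 3 contains an embedding theorem, which is applied in Section 4 to describe $\Mult(u,v)$ for two moderate weights. For powers of $|t|$ this is a discrete version of the problem of multipliers between Sobolev spaces; see \cite{MSh2009}, \cite{MV2002}, \cite{LG2006}, \cite{CO2020}, and \cite{FMS2026} for a dyadic model. For general moderate weights the smoothness has no definite sign. The difficulty is then to show that the two paraproducts of a multiplier are bounded separately.

In Section 5 we prove the ``sliced decomposition'' conjectured in \cite[5.12]{NV2014} for infinite superpositions of singularities, and we determine when it characterizes the multipliers (Theorem 5.4). For polynomially decreasing coefficients it yields the spectrum of every multiplier, and also weights with $\Sigma(w)=\T$ which have the SLP. Section 6 contains the counterexamples.

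We do not obtain a necessary and sufficient condition for the SLP. For a mixture of different LKS singularities which are not moderate, we prove the SLP but give no capacitary description.

\section{Localization and products of weights}

\head{2.1. Notation and elementary facts.}
For $x\in l^\infty=l^\infty(\Z)$ let $\check x$ be the distribution $\sum x_ne^{int}$. We write $\|x\|_w=\|\check x\|_{L^2(w)}$, $\|x\|_2$ for the $l^2$ norm, and $\langle x,y\rangle=\sum x_ny_n$. Constants in $\lesssim$ may depend on the weights. By density, the inequality $\|\lambda x\|_v\le\|\lambda\|_{u\to v}\|x\|_u$ holds for all $x\in l^2$. If $u,v$ are even, then $\lambda$ and $\bar\lambda$ have the same multiplier norm. If in addition $1/u,1/v\in L^1$, then $\Mult(u,v)=\Mult(1/v,1/u)$ by duality.

The shift $(\tau\lambda)_n=\lambda_{n-1}$ is an isometry of $\Mult(u,v)$. For $\eta\in C^\infty(\T)$ put $\lambda^\eta=\sum_n\hat\eta(n)\tau^n\lambda$, so that $(\lambda^\eta)^\vee=\eta\check\lambda$ and
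\begin{equation}\label{cut}
\|\lambda^\eta\|_{u\to v}\le\|\hat\eta\|_{l^1}\|\lambda\|_{u\to v}.
\end{equation}

Given $u,v$, we say that $\lambda\in l^\infty$ is \emph{bounded at} $(\xi,\xi')\in\T^2$ if there are neighborhoods $U\ni\xi$, $U'\ni\xi'$ such that $\|1_{U'}T_\lambda f\|_{L^2(v)}\le C\|f\|_{L^2(u)}$ for $f\in C_c^\infty(U)$. By a partition of unity, \emph{$\lambda\in\Mult(u,v)$ if and only if $\lambda$ is bounded at every pair}. Boundedness is automatic if $\xi'-\xi\notin\supp\check\lambda$. It is also automatic if both $\xi\notin\Sigma(u)$ and $\xi'\notin\Sigma(v)$.

Finally, let $\mathcal I(w)=\Mult(w,1)\cap\Mult(1,w)$. Since $\Mult(1)=l^\infty$, this is a shift invariant ideal of $l^\infty$.

\begin{stmt}{2.2. Lemma.}
Let $\Sigma(w)\ne\T$. There is an integer $q\ge1$ with the following property. Every $\theta\in\T$ with $q\theta\ne0$ has a neighborhood $U$ and an exponent $N$ such that
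$$\lambda\in\Mult(w),\quad\supp\check\lambda\subset U\quad\Longrightarrow\quad\lambda^N\in\mathcal I(w).$$
\end{stmt}

\pf Let $w\approx1$ on an open arc $V$ of length $3\ell$, let $V'$ be its closed middle third, and let $q=\lceil2\pi/\ell\rceil!$. If $q\theta\neq0$, the order of $\theta$ is greater than $2\pi/\ell$ or infinite. Hence, for some $N$, the set $\{j\theta:0\le j\le N\}$ meets every closed arc of length $\ell$. Put $\epsilon=\ell/(N+1)$, $U=(\theta-\epsilon,\theta+\epsilon)$ and $T=T_\lambda$.

Let $\phi$ be smooth and supported in an arc $(\xi-\epsilon,\xi+\epsilon)$. Choose $j\le N$ with $\xi+j\theta\in V'$. Then $T^j(\phi f)$ is supported in $V$, and so
$$\|T^N(\phi f)\|_{L^2}\le C\|T^j(\phi f)\|_{L^2}\le C\|T^j(\phi f)\|_{L^2(w)}\le C\|f\|_{L^2(w)}.$$
Next choose $j\le N$ with $\xi-j\theta\in V'$. Then $\phi T^Nf=\phi T^j(1_VT^{N-j}f)$, which gives $\|\phi T^Nf\|_{L^2(w)}\le C\|f\|_{L^2}$. It remains to sum over a partition of unity. \qed

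\begin{stmt}{2.3. Theorem.}
Let $\Sigma(w)\ne\T$. If $1/w\in L^1$, all finitely supported sequences are multipliers. If $1/w\notin L^1$, then $\Mult(w)$ is the algebra of all $d$-periodic sequences for some $d\ge1$, and the uniform SLP holds.
\end{stmt}

\pf A functional $f\mapsto\hat f(n)$ is bounded on $L^2(w)$ if and only if $1/w\in L^1$ \cite[Lemma 3.3]{NV2014}. This gives the first claim, and shows that $\mathcal I(w)=\{0\}$ in the second case. Applying Lemma 2.2 to $\lambda^\eta$ with $\supp\eta\subset U$, we get $\lambda^\eta=0$. Thus $\check\lambda$ is supported in $\{\theta:q\theta=0\}$. Its coefficients are bounded, so it is a sum of point masses and $\lambda$ is $q$-periodic. A shift invariant unital algebra of functions on $\Z/q\Z$ consists of all functions constant on the cosets of a subgroup. The SLP is uniform because all norms on this algebra are equivalent. \qed

\medskip
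The hypothesis $\Sigma(w)\ne\T$ cannot be dropped; see \cite[3.11]{NV2014}.

\begin{stmt}{2.4. Theorem.}
Let $w_1,\dots,w_m$ be weights with pairwise disjoint singular sets. If each of them has the SLP, or the uniform SLP, then so does $w=w_1\cdots w_m$.
\end{stmt}

\pf 1. We may assume that $m\ge2$ and that all $\Sigma(w_i)$ are nonempty. Then $\Sigma(w)\ne\T$, because $\T$ is connected. Let $r>0$ be smaller than all distances between the sets $\Sigma(w_i)$. If $|\xi-\xi'|\le r$, at most one factor $w_i$ has a singularity in $\{\xi,\xi'\}$. By 2.1,
\begin{equation}\label{short}
\lambda\in\Mult(w)\iff\lambda\in\bigcap_i\Mult(w_i),\qquad\text{provided }\supp\check\lambda\subset[-r,r].
\end{equation}
In the same way $\mathcal I(w)=\bigcap_i\mathcal I(w_i)$. The set $\mathcal J=\{\rho:|\rho|^{1/2}\in\mathcal I(w)\}$ is a shift invariant ideal of $l^\infty$. Each of its elements is a product of two elements of $\mathcal I(w)$. Hence $\mathcal J$ is contained in $\Mult(w)$ and in every $\Mult(w_i)$.

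2. Let $\chi$ be a character of $\Mult(w)$ vanishing on $\mathcal J$. The formula $(\pi_\chi\mu)_n=\chi(\tau^{-n}\mu)$ defines a continuous unital homomorphism $\Mult(w)\to l^\infty$. It vanishes on $\mathcal J$ and commutes with $\tau$, so $\pi_\chi(\mu^\eta)=(\pi_\chi\mu)^\eta$. If $\supp\eta\subset U$, with $U$ from Lemma 2.2, then $(\mu^\eta)^{2N}\in\mathcal J$, and therefore $(\pi_\chi\mu)^\eta=0$. As in Theorem 2.3, \emph{every sequence $\pi_\chi\mu$ is $q$-periodic}.

3. Suppose that $\lambda\in\Mult(w)$ and $\inf|\lambda_n|>0$, but $\chi_0(\lambda)=0$ for a character $\chi_0$. Since $\mathcal J=\lambda\mathcal J$, this character vanishes on $\mathcal J$. Take $\eta$ supported in $(-r/4,r/4)$ with $\eta(0)=1$, and put
$$\mu=\prod_{n=0}^{q-1}\tau^n\lambda,\qquad\alpha=\mu^\eta.$$
For each $\chi$ as in step 2, the sequence $\pi_\chi\mu$ is constant, so $\pi_\chi\alpha$ is the constant $\chi(\mu)$. In particular $\pi_{\chi_0}\alpha=0$.

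Now let $\chi$ be a character of $l^\infty$ vanishing on $\mathcal J$. Then $\chi(\alpha)=\chi(\mu)\ne0$, since $\mu$ is invertible in $l^\infty$. So the ideal $\alpha l^\infty+\mathcal J$ lies in no maximal ideal, and $\inf(|\alpha|+|\rho|)>0$ for some $\rho\in\mathcal J$. Multiplying $\rho$ by a unimodular sequence, we arrange that $\inf|\alpha+\rho|>0$. By \eqref{short} and the hypothesis, $\beta=1/(\alpha+\rho)$ belongs to every $\Mult(w_i)$.

4. Take $\eta'$ supported in $[-r,r]$ and equal to $1$ on $[-r/2,r/2]$. By \eqref{short}, $\gamma=\beta^{\eta'}\in\Mult(w)$. The distribution $\check\alpha*(\check\beta-\check\gamma)$ vanishes on $(-r/4,r/4)$. Hence
$$(\alpha\gamma)^\eta=(\alpha\beta)^\eta=1-(\rho\beta)^\eta.$$
The homomorphism $\pi_{\chi_0}$ sends the left-hand side to $0$, and the right-hand side to $1$ because $\rho\beta\in\mathcal J$. This contradiction proves the SLP.

5. The uniform SLP says exactly that the algebra of norm bounded sequences of multipliers is inverse closed in $l^\infty(\mathbb N\times\Z)$. The estimates in 2.1, Lemma 2.2 and step 1 are uniform on bounded sets. So the same proof applies when each multiplier class is replaced by the space of bounded sequences in it, with $\tau$ acting in the second variable. \qed

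\medskip
The periodicity in step 2 is akin to the theorem of Kamowitz and Scheinberg on spectra of automorphisms \cite{KS1969}.

\begin{stmt}{2.5. Corollary.}
Let $\psi_1,\dots,\psi_m$ be LKS weights such that the functions $\psi_i(t-\xi_i)$ have pairwise disjoint zero sets, and let $s_i\in\mathbb{R}$. If $\prod_i\psi_i(t-\xi_i)^{s_i}$ is integrable, it has the uniform SLP.
\end{stmt}

\pf By Theorem 2.4, rotation and duality, it is enough to treat $\psi^s$ with $s>0$. A power of an LKS weight with exponent in $(0,1]$ is an LKS weight (Schoenberg; see \cite[3.2]{NV2014}). So $\psi^s=\varphi^p$, where $p$ is an integer and $\varphi$ has the form \eqref{lks}. By Stein--Weiss interpolation with $\Mult(1)=l^\infty$, the inclusions $\Mult(\varphi^p)\subset\Mult(\varphi^i)$, $0\le i\le p$, are contractive.

Put $\nabla_k=\tau^k-I$. For any weight $u$ we have $\|x\|_{u\varphi}^2=\sum_kc_k\|\nabla_kx\|_u^2$. The identity
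$$\lambda\cdot\tau^k\lambda\cdot\nabla_k(x/\lambda)=(\lambda+\tau^k\lambda)\nabla_kx-\nabla_k(\lambda x),$$
used for $u=1$ in \cite[Sec.~2]{NV2014}, gives
$$\|1/\lambda\|_{u\varphi\to u\varphi}\le\|1/\lambda\|_{u\to u}^2\big(2\|\lambda\|_{u\to u}+\|\lambda\|_{u\varphi\to u\varphi}\big).$$
Apply this with $u=1,\varphi,\dots,\varphi^{p-1}$. \qed

\section{Capacities and embeddings for moderate weights}

\head{3.1. Potentials and tents.}
A weight $u$ is called \emph{moderate} if \eqref{mod} holds for $u$ with $\xi=0$ and all $t\ne0$. Up to equivalence it is even. Put $u_k=u(2^{-k}\pi)$, $k\ge0$. Fix integers $D\ge1$ and $N\ge2D+6$ such that $u_j\lesssim4^{D|j-k|}u_k$. Consider the trigonometric polynomials
$$\theta_k(t)=\left(\frac{(1-e^{i2^kt})^2}{2^k(1-e^{it})}\right)^N,$$
and let $\Theta_kx=\hat\theta_k*x$. The sequence $\hat\theta_k$ is supported in $[0,N2^{k+1}]$. With $\varrho(s)=\min(s,1/s)$,
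\begin{equation}\label{theta}
|\theta_k(t)|\lesssim\varrho(2^k|t|)^N,\qquad|\theta_k(t)|\gtrsim1\quad\text{if }\ \pi/2\le2^k|t|\le3\pi/2.
\end{equation}

Let $X=\Z\times\Z_+$. For a finitely supported function $a$ on $X$, write $a_k=a(\cdot,k)$ and
$$|a|_u^2=\sum_ku_k\|a_k\|_2^2,\qquad Ea(n,j)=\sum_{k>j}\Theta_ka_k(n).$$
The \emph{capacity} of a finite set $\Omega\subset X$ and the \emph{potential} of a measure $\mu\colon X\to[0,\infty)$ are
$$\Capa_u(\Omega)=\inf\{|a|_u^2:\ |Ea|\ge1\text{ on }\Omega\},\qquad E^*\mu(m,k)=\sum_{j<k}\sum_n\hat\theta_k(n-m)\mu(n,j).$$
Put $J(n,j)=[n-N2^{j+2},n+N2^{j+2}]$. The \emph{tent} over a bounded interval $I\subset\mathbb{R}$ is $Q(I)=\{(n,j):J(n,j)\subset I\}$. If $j<k$ and $\hat\theta_k(n-m)\ne0$, then $J(n,j)\subset J(m,k)$. Therefore, if $a$ is supported in $Q(I)$, then so is $Ea$, and each $\Theta_ka_k$ is supported in $I$.

Fix an integer $p$ with $2^p>24N$, and let
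$$R(a)=\{(n,j):\ \Theta_ka_k=0\text{ on }J(n,j)\text{ for all }k\le j-p\}.$$

\begin{stmt}{3.2. Theorem.}
The following conditions on $\mu$ are equivalent, and their best constants $A$ are comparable.

\smallskip\noindent{\bf(1)} $\int|Ea|^2d\mu\le A|a|_u^2$ for all $a$.

\smallskip\noindent{\bf(2)} $\mu(\Omega)\le A\Capa_u(\Omega)$ for all finite $\Omega\subset X$.

\smallskip\noindent{\bf(3)} $t^2\mu\big(R(a)\cap\{|Ea|\ge t\}\big)\le A|a|_u^2$ for all $a$ and $t>0$.

\smallskip\noindent{\bf(4)} For every interval $I$ with $|I|\ge1$,
\begin{gather}
\mu(Q(I))\le A|I|\,u(1/|I|),\label{box}\\
\sum_{(m,k)\in Q(I)}u_k^{-1}|E^*\mu(m,k)|^2\le A\mu(Q(I)).\label{energy}
\end{gather}
\end{stmt}

We call such measures \emph{$u$-Carleson}. Condition (3) is the one that can be read off from a multiplier. Condition (4) is modelled on the two-weight criterion of Nazarov, Treil and Volberg for the dyadic square function \cite{NTV1999}.

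\medskip
\pf Condition (2) is equivalent to the weak type inequality $t^2\mu\{|Ea|\ge t\}\le A|a|_u^2$. So (1)$\Rightarrow$(2)$\Rightarrow$(3).

1. \emph{(3) implies \eqref{box}.} Choose $k$ with $|I|\le2^k<2|I|$, and put $\omega=2^{-k}\pi$. Let $a(m,k)=e^{-i\omega m}$ for $m$ within distance $N2^{k+1}$ of $I$, and $a=0$ elsewhere. Points of $Q(I)$ have $j<k$. Hence $Q(I)\subset R(a)$ and $|Ea|=|\theta_k(\omega)|\gtrsim1$ on $Q(I)$. Also $|a|_u^2\lesssim2^ku_k$.

2. \emph{A dyadic decomposition.} Consider the two dyadic lattices
$$\{2^l([0,1)+i+(-1)^l\alpha):\ i,l\in\Z\},\qquad\alpha=0,\ 1/3.$$
Their endpoints at scale $2^l$ are at least $2^l/3$ apart. So $J(m,k)$ lies in an interval $K(m,k)$ of length $2^{k+p}$ from one of them. Splitting $a$ in two, we may assume that one lattice serves for all $(m,k)\in\supp a$. In steps 2, 3 and 5, the intervals $I,K$ belong to this lattice. Their tents are nested or disjoint.

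Let $a^K$ be the part of $a$ on which $K(m,k)=K$. Put $\varphi_K=Ea^K$ and $\omega_K=|K|^{-1/2}\|a^K\|_2$. Then $\supp\varphi_K\subset Q(K)$. By \eqref{theta}, the $L^2$ norms of $\theta_k$ and $(1-e^{it})\theta_k$ are $O(2^{-k/2})$ and $O(2^{-3k/2})$. By Cauchy's inequality, $\Theta_ka^K_k$ is $O(\omega_K)$ and has Lipschitz constant $O(\omega_K/|K|)$. Consequently
$$\osc_{Q(I)}\varphi_K\lesssim\omega_K|I|/|K|\qquad(I\subseteq K).$$
Indeed, if $|I|\le2^k$ then $j<k$ throughout $Q(I)$, and otherwise $|I|\approx|K|$. Put $o_I=\sum_{K\supseteq I}\osc_{Q(I)}\varphi_K$. If \eqref{box} holds, Cauchy's inequality gives
\begin{equation}\label{osc}
\sum_Io_I^2\mu(Q(I))\lesssim\sum_K\omega_K^2\sum_{I\subseteq K}\frac{|I|}{|K|}\mu(Q(I))\le2\sum_K\omega_K^2\mu(Q(K))\lesssim A|a|_u^2.
\end{equation}

3. \emph{(3) implies (2).} Let $\mathcal F$ consist of the maximal intervals $I$ such that $|\sum_{K\supseteq I}\varphi_K|\ge t$ somewhere on $Q(I)$. Their tents cover $\{|Ea|\ge t\}$, as one sees by taking the smallest tent containing a given point. Obtain $a'$ from $a$ by deleting every $a^K$ with $K$ strictly inside a member of $\mathcal F$.

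Let $I\in\mathcal F$. Every remaining $K$ with $|K|<|I|$ is disjoint from $I$. Hence $Ea'=\sum_{K\supseteq I}\varphi_K$ on $Q(I)$. Moreover $Q(I)\subset R(a')$, since $(n,j)\in Q(I)$ and $k\le j-p$ imply $2^{k+p}<|I|$. Now either $o_I>t/2$, or $|Ea'|\ge t/2$ on all of $Q(I)$. Apply \eqref{osc} to the intervals of the first kind, and (3) for $a'$ to the others. This gives $t^2\mu\{|Ea|\ge t\}\lesssim A|a|_u^2$.

4. \emph{(2) implies \eqref{energy}.} If $a$ is supported in $Q(I)$ and $|a|_u=1$, then
$$\Big|\sum_Xa\,E^*\mu\Big|\le\int_{Q(I)}|Ea|\,d\mu\le\int_0^\infty\min\big(\mu(Q(I)),At^{-2}\big)\,dt=2\sqrt{A\mu(Q(I))}.$$
Take the supremum over $a$.

5. \emph{(4) implies (1).} Let $\|g\|_{L^2(\mu)}=1$. Let $g_I$ be the $\mu$-average of $g$ over $Q(I)$, or $0$ if $\mu(Q(I))=0$. Define $g^I$ to be $g_{I'}-g_I$ on the tent of each child $I'$ of $I$, to be $g-g_I$ on the rest of $Q(I)$, and to be $0$ elsewhere. These martingale differences have mean zero, $\sum_I\|g^I\|^2_{L^2(\mu)}\le1$, and $g=g_K+\sum_{I\subseteq K}g^I$ on $Q(K)$. Therefore
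$$\Big|\int g\,Ea\,d\mu\Big|\le\sum_K|g_K|\,\Big|\int\varphi_K\,d\mu\Big|+\sum_Io_I\,\mu(Q(I))^{1/2}\|g^I\|_{L^2(\mu)}.$$
By \eqref{osc}, the second sum is $\lesssim\sqrt A\,|a|_u$. In the first, $|\int\varphi_Kd\mu|\le\sqrt{\beta_K}\,|a^K|_u$, where $\beta_K=\sum_{\supp a^K}u_k^{-1}|E^*\mu|^2$. By \eqref{energy}, $\sum_{K\subseteq I}\beta_K\le A\mu(Q(I))$ for all $I$. The martingale Carleson lemma states that this implies $\sum\beta_K|g_K|^2\le4A$. So the first sum is at most $2\sqrt A\,|a|_u$. \qed

\section{Weights with finitely many singularities}

\head{4.1. Littlewood--Paley pieces.}
Fix a smooth even function $\eta$ on $\mathbb{R}$, equal to $1$ on $[-\pi,\pi]$ and supported in $[-3\pi/2,3\pi/2]$. For $j\in\Z$ put $\eta_j(t)=\eta(2^j|t|)$ on $\T$, and
$$S_j\lambda=\lambda^{\eta_j},\qquad\Delta_j=S_j-S_{j+1}.$$
Thus $S_j=I$ for $j\le0$, and $\sup_j\|\hat\eta_j\|_{l^1}<\infty$. Let $P_k$ be the projection in $l^2$ which restricts $\check x$ to $\{2^{-k-1}\pi<|t|\le2^{-k}\pi\}$, and let $x^{[j]}=\sum_{k\ge j}P_kx$. For a moderate weight, $\|x\|_u^2\approx\sum u_k\|P_kx\|_2^2$. We use the same $D$ and $N$ for all the weights involved.

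\begin{stmt}{4.2. Theorem.}
Let $u,v$ be moderate weights with $1/u,1/v\in L^1$. A bounded sequence $\lambda$ belongs to $\Mult(u,v)$ if and only if

\smallskip\noindent{\bf(a)} $\|S_j\lambda\|_\infty^2\le Au_j/v_j$ for all $j\ge0$;

\smallskip\noindent{\bf(b)} the measure $v_j|\Delta_j\lambda(n)|^2$ on $X$ is $u$-Carleson;

\smallskip\noindent{\bf(c)} the measure $u_j^{-1}|\Delta_j\lambda(n)|^2$ on $X$ is $(1/v)$-Carleson.

\smallskip\noindent The best common constant $A$ in {\rm(a)--(c)} is comparable to $\|\lambda\|^2_{u\to v}$.
\end{stmt}

The proof uses the following commutator estimate.

\begin{stmt}{4.3. Lemma.}
Let $\|\lambda\|_{u\to v}\le1$. Then {\rm(a)} holds with $A\lesssim1$. Moreover, for $H_j=\Theta_j$ and for $H_j=\Delta_j$, the sequences $z_j=Ea(\cdot,j)$ satisfy
\begin{equation}\label{comm}
\sum_{j\ge0}v_j\|H_j(\lambda z_j)-H_j\lambda\cdot z_j\|_2^2\lesssim|a|_u^2.
\end{equation}
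\end{stmt}

\pf 1. For $j<5$, (a) follows from $\|\lambda\|_\infty\lesssim1$. Let $j\ge5$, $\epsilon=2^{-j}\pi$ and $T=T_{S_j\lambda}$. If $f$ is supported in $[2\epsilon,4\epsilon]$, then $Tf$ is supported in $[\epsilon/2,6\epsilon]$. So \eqref{cut} gives $v_j\|Tf\|_{L^2}^2\lesssim u_j\|f\|_{L^2}^2$. By rotation, this holds for $f$ supported in any arc of length $2\epsilon$. Cut an arbitrary $f$ into such pieces. Their images have bounded overlap, and (a) follows.

2. Let $C_jz=H_j(\lambda z)-H_j\lambda\cdot z$. Put $\kappa(i)=2^{-i}$ for $i>0$ and $\kappa(i)=2^{D|i|}$ for $i\le0$. We claim that
\begin{equation}\label{block}
\sqrt{v_j}\,\|C_jz\|_2\lesssim\kappa(k-j)\sqrt{u_k}\,\|z\|_2\qquad\text{if }z=P_kz.
\end{equation}
The symbol $h_j$ of $H_j$ satisfies
\begin{equation}\label{symb}
|t|^r|h_j^{(r)}(t)|\lesssim\varrho(2^j|t|)^{N-3},\qquad0\le r\le3.
\end{equation}
For $\Delta_j$ this is clear. For $\Theta_j$ it follows from Cauchy's estimates, since the upper bound in \eqref{theta} persists in the complex disc of radius $\frac12\min(|t|,2^{-j})$ about $t$.

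Write $\lambda=\sum_{0\le l\le k-3}\Delta_l\lambda+S_{k-2}\lambda$. In the contribution of $\Delta_l\lambda$ to $C_jz$, the supports allow us to replace $h_j$ by $h=h_j(\eta_{l-2}-\eta_{l+4})$. So this contribution equals
$$\sum_m\hat h(m)\,\tau^m\Delta_l\lambda\cdot(\tau^mz-z).$$
By \eqref{symb}, $|\hat h(m)|\lesssim2^{-(N-3)|l-j|}2^{-l}(1+2^{-l}|m|)^{-3}$. The Fourier series of each product in the sum is supported where $v\approx v_l$. By \eqref{cut}, the $l^2$ norm of this product is
$$\lesssim\sqrt{u_k/v_l}\,\|\tau^mz-z\|_2\lesssim\sqrt{u_k/v_l}\,|m|2^{-k}\|z\|_2.$$
Hence all the $\Delta_l\lambda$ together contribute to the left side of \eqref{block} at most a constant times
$$\sum_l2^{l-k}2^{-(N-3-D)|l-j|}\sqrt{u_k}\,\|z\|_2\lesssim2^{j-k}\sqrt{u_k}\,\|z\|_2.$$

For the last piece, $\|S_{k-2}\lambda\|_\infty\lesssim2^{D|k-j|}\sqrt{u_k/v_j}$ by (a). If $k\le j$, combine this with $\|\hat h_j\|_{l^1}\lesssim1$. If $k>j$, we may replace $h_j$ by $h_j\eta_{k-4}$. By \eqref{symb}, the coefficients of this function have $l^1$ norm $\lesssim2^{-(N-3)(k-j)}$. This proves \eqref{block}.

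3. By \eqref{theta}, $\sqrt{u_l}\,\|P_l\Theta_ka_k\|_2\lesssim2^{-(N-D)|k-l|}\sqrt{u_k}\,\|a_k\|_2$. Also $\kappa(l-j)\le2^{D|k-l|}\kappa(k-j)$. Apply \eqref{block} to $P_l\Theta_ka_k$ and sum over $l$ and $k>j$. We get
$$\sqrt{v_j}\,\|C_jz_j\|_2\lesssim\sum_{k>j}2^{j-k}\sqrt{u_k}\,\|a_k\|_2,$$
and Young's inequality gives \eqref{comm}. \qed

\medskip
{\bf Proof of Theorem 4.2.} \emph{Necessity.} Let $\|\lambda\|_{u\to v}\le1$. Condition (a) is in Lemma 4.3, and (c) is (b) for the dual pair $(1/v,1/u)$. It remains to prove (b).

Given $a$, put $x=\sum_k\Theta_ka_k$. By \eqref{theta}, $\sum_k|\theta_k|^2/u_k\lesssim1/u$ and $\sum_jv_j|\theta_j|^2\lesssim v$. Hence
\begin{equation}\label{frame}
\sum_jv_j\|\Theta_j(\lambda x)\|_2^2\lesssim\|\lambda x\|_v^2\le\|x\|_u^2\lesssim|a|_u^2.
\end{equation}
The value $\Theta_jy(n)$ depends only on the restriction of $y$ to $J(n,j)$. So for $(n,j)\in R(a)$,
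$$\Theta_j(\lambda z_j)(n)=\Theta_j(\lambda x)(n)-\sum_{j-p<k\le j}\Theta_j(\lambda\,\Theta_ka_k)(n).$$
Estimate the right-hand side by \eqref{frame}, applied to $a$ and to each of its levels. Then \eqref{comm} gives
$$\sum_{(n,j)\in R(a)}v_j|\Theta_j\lambda(n)|^2|Ea(n,j)|^2\lesssim|a|_u^2.$$
By the implication (3)$\Rightarrow$(1) of Theorem 3.2, the same holds with the sum extended over all of $X$. By \eqref{comm} again, $\sum_jv_j\|\Theta_j(\lambda z_j)\|_2^2\lesssim|a|_u^2$. The lower bound in \eqref{theta} allows us to replace $\Theta_j$ by $\Delta_j$ here. Finally, \eqref{comm} with $H_j=\Delta_j$ gives (b).

\emph{Sufficiency.} By density and Fatou's lemma, it is enough to estimate $\langle\lambda x,y\rangle$ for $x,y\in l^2$ with only finitely many nonzero projections $P_kx$, $P_ky$. By \eqref{theta}, $P_kx=\Theta_ka_k$ with $\|a_k\|_2\lesssim\|P_kx\|_2$. Inequality (1) of Theorem 3.2 extends to this $a$, and $Ea(\cdot,j)=x^{[j+1]}$. So, for $i=1$,
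\begin{equation}\label{para}
\sum_jv_j\|\Delta_j\lambda\cdot x^{[j+i]}\|_2^2\lesssim A\|x\|_u^2,\qquad
\sum_ju_j^{-1}\|\Delta_j\lambda\cdot y^{[j+i]}\|_2^2\lesssim A\|y\|_{1/v}^2.
\end{equation}
By (a), the same holds for $|i|\le5$. Inspection of supports gives
\begin{multline*}
\langle\lambda x,y\rangle=\sum_{|j-k|\le2}\langle S_{j-3}\lambda\cdot P_kx,P_jy\rangle\\
+\sum_j\sum_{l=j-1}^{j+2}\Big(\langle\Delta_l\lambda\cdot x^{[j+3]},P_jy\rangle+\langle\Delta_l\lambda\cdot y^{[j+3]},P_jx\rangle\Big).
\end{multline*}
By (a), \eqref{para} and Cauchy's inequality, $|\langle\lambda x,y\rangle|\lesssim\sqrt A\,\|x\|_u\|y\|_{1/v}$. \qed

\begin{stmt}{4.4. Corollary.}
Let $u$ be moderate and $1/u\in L^1$. Then
\begin{equation}\label{cubic}
\|\lambda^3\|_{u\to u}\le C\|\lambda\|_\infty\|\lambda\|_{u\to u}^2,
\end{equation}
and $u$ has the uniform SLP.
\end{stmt}

\pf Let $M=\|\lambda\|_{u\to u}$. Take $x,y$ as above with $\|x\|_u=\|y\|_{1/u}=1$, and $L$ larger than all indices occurring in them. Expand the five factors in $\sum_n\lambda_n^3x_ny_n$ by means of
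$$\lambda=\sum_{l<L}\Delta_l\lambda+S_L\lambda,\qquad x=\sum P_kx,\qquad y=\sum P_ky,$$
giving $S_L\lambda$ the index $L$. By the location of the supports, a term vanishes unless its two smallest indices $l\le l'$ satisfy $l'\le l+4$.

Order the factors by index, breaking ties by position. Fix the first two factors and their indices; note that $l'<L$. Summing over the other three indices produces tails $S_j\lambda$, $x^{[j]}$ or $y^{[j]}$, with $j\in\{l',l'+1\}$. Use $\|S_j\lambda\|_\infty\lesssim\|\lambda\|_\infty$, and sum over $l,l'$ by Cauchy's inequality. There are three cases.
\begin{itemize}
\item[--] If the first two factors come from $x$ and $y$, the total is $O(\|\lambda\|_\infty^3)$.
\item[--] If exactly one comes from $\lambda$, group it with the tail of $x$ or $y$. By \eqref{para} the total is $O(\|\lambda\|_\infty^2M)$.
\item[--] If both come from $\lambda$, group one with the tail of $x$ and the other with the tail of $y$. By \eqref{para} the total is $O(\|\lambda\|_\infty M^2)$.
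\end{itemize}
Since $\|\lambda\|_\infty\le M$, this proves \eqref{cubic}.

The rest is a variant of Brandenburg's argument \cite{Bra1975}. We may take $u$ even. Let $M\le1$ and $|\lambda_n|\ge\delta$, and put $\mu=1-\lambda\bar\lambda$ and $r=1-\delta^2/2$. Then $\|\mu\|_{u\to u}\le2$ and $\|\mu\|_\infty\le r$. By induction from \eqref{cubic},
$$C\|\mu^{3^k}\|_{u\to u}\le r^{3^k}(2C/r)^{2^k}.$$
So $\|\mu^{3^k}\|_{u\to u}\le1/2$ for some $k$ depending only on $\delta$ and $u$. Hence $1/\lambda=\bar\lambda\sum_{n\ge0}\mu^n$ has norm bounded in terms of $\delta$ and $u$. \qed

\medskip
Now let $\Sigma=\Sigma(w)$ be finite and nonempty, and put $\Gamma=\Sigma-\Sigma$. Choose $0<r<\pi/10$ so that distinct points of $\Sigma+\Gamma$ are more than $10r$ apart. For $\xi\in\Sigma+\Gamma$, let $w_\xi(t)=w(\xi+t)$ if $|t|\le5r$, and $w_\xi(t)=1$ otherwise. Note that $w_\xi\approx1$ if $\xi\notin\Sigma$. Fix a smooth $\phi$, supported in $[-r,r]$ and equal to $1$ near $0$. Every $\lambda\in l^\infty$ splits as
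\begin{equation}\label{split}
\lambda_n=\lambda_n'+\sum_{\gamma\in\Gamma}e^{-in\gamma}\lambda_n^{(\gamma)},\qquad\text{where}\quad(\lambda^{(\gamma)})^\vee(t)=\phi(t)\check\lambda(t+\gamma).
\end{equation}

\begin{stmt}{4.5. Theorem.}
Let $w$ have finitely many singular points.

\smallskip\noindent{\bf(1)} If each of them is moderate or of LKS type, then $w$ has the uniform SLP.

\smallskip\noindent{\bf(2)} A bounded sequence $\lambda$ belongs to $\Mult(w)$ if and only if
\begin{align*}
\lambda^{(\gamma)}&\in\Mult(w_\xi,w_{\xi+\gamma})&&\text{for all }\gamma\in\Gamma,\ \xi\in\Sigma\cup(\Sigma-\gamma),\\
\lambda'&\in\Mult(w_\xi,1)\cap\Mult(1,w_\xi)&&\text{for all }\xi\in\Sigma.
\end{align*}
If all singular points are moderate and $1/w\in L^1$, each of these classes is described by Theorem 4.2. If $1/w\notin L^1$, the multipliers are given by Theorem 2.3.
\end{stmt}

\pf (1) We have $w(t)\approx\prod_{\xi\in\Sigma}w_\xi(t-\xi)$, so by Theorem 2.4 it is enough to treat each $w_\xi$. If $\xi$ is moderate, use Corollary 4.4 or Theorem 2.3. Suppose that $w_\xi\approx\psi^s$ near $0$. Since $\psi(t)\gtrsim t^2$ for small $t$, we have $w_\xi\approx(\psi+|1-e^{it}|^2)^s$ on $\T$, and Corollary 2.5 applies.

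(2) By \eqref{cut}, $\lambda\in\Mult(w)$ if and only if every summand in \eqref{split} is a multiplier. We use the local criterion of 2.1. For the summand with index $\gamma$, the pairs to be checked are $(\xi,\xi+\gamma+t)$ with $\xi\in\Sigma$, and $(\xi+t,\xi+\gamma)$ with $\xi+\gamma\in\Sigma$, where $|t|\le r$. After translation they become precisely the pairs $(0,t)$ and $(t,0)$ to be checked for $\lambda^{(\gamma)}\in\Mult(w_\xi,w_{\xi+\gamma})$.

The support of $(\lambda')^\vee$ misses $\Gamma$. So every pair to be checked for $\lambda'$ has exactly one singular coordinate $\xi$. After translation by $-\xi$, these are the pairs to be checked for $\Mult(w_\xi,1)$ and $\Mult(1,w_\xi)$. \qed

\begin{stmt}{4.6. Corollary.}
If $w\in(A_2)$ is monotone on each of finitely many arcs covering $\T$, then its singular points are finite in number and moderate. In particular, $w$ has the uniform SLP.
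\end{stmt}

\pf A singular point $\xi$ is an endpoint of one of the arcs. For small $t>0$, the value $w(\xi\pm t)$ lies between the averages of $w$ over $\xi\pm[t/2,t]$ and over $\xi\pm[t,2t]$. The measure $w\,dt$ is doubling, so both averages are comparable to the average over $\xi+[-t,t]$. Doubling now gives \eqref{mod}. \qed

\section{Infinite superpositions of LKS singularities:\\ the sliced decomposition}

\head{5.1. Admissible families.}
Let $\psi$ be an LKS weight \eqref{lks} with $1/\psi\in L^1$. For countably many points $t_k\in\T$, put
$$w(t)=\sum_k\frac{b_k}{\psi(t-t_k)},\qquad b_k>0,\quad\sum b_k<\infty.$$
The norms $\|\cdot\|_\psi$ and $\|\cdot\|_{1/\psi}$ make sense for sequences with values in a Hilbert space, and
$$\|x\|_\psi^2=\sum_{m<n}c_{n-m}\|x_m-x_n\|^2.$$
Since $L^2(\psi)\subset L^1$, the Fourier coefficients of functions from $L^2(\psi)$ form a Hilbert space $\mathcal D\subset l^\infty$ with this norm. We put $c_0=0$.

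Let $\mathcal A=l^2(1/b)$. Its dual under the bilinear pairing is $l^2(b)$. The vectors $e_n=(e^{int_k})_k$ lie in $l^2(b)$, and a change of variable gives
\begin{equation}\label{wnorm}
\|y\|_w=\|(y_ne_n)_n\|_{1/\psi}.
\end{equation}
We call $\Lambda\colon\Z\to\mathcal A$ \emph{admissible} if $\|\Lambda x\|_\psi\le C\|x\|_\psi$ for all finitely supported scalar $x$. In terms of the coordinates $\Lambda^{(k)}$, which we call \emph{slices}, this reads
$$\sum_kb_k^{-1}\|\Lambda^{(k)}x\|_\psi^2\le C^2\|x\|_\psi^2.$$
In particular, each slice belongs to $\Mult(\psi)$.

Put $\gamma_n(\Lambda)=\sum_mc_{|m-n|}\|\Lambda_m-\Lambda_n\|^2$. By the triangle inequality, as in \cite[Lemma 2.2]{NV2014}, $\Lambda$ is admissible if and only if it is bounded and
\begin{equation}\label{adm}
\sum_n\gamma_n(\Lambda)|x_n|^2\le C'\|x\|_\psi^2.
\end{equation}
By \cite[Theorem 4.3]{NV2014}, \eqref{adm} is equivalent to $\sum_{n\in J}\gamma_n(\Lambda)\le C''\Capa(J)$ for all finite $J\subset\Z$. Here $\Capa(J)=\inf\{\|x\|_\psi^2:x\in\mathcal D,\ x\ge1\text{ on }J\}$.

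\begin{stmt}{5.2. Theorem.}
A sequence $\lambda$ belongs to $\Mult(w,1/\psi)$ if and only if there is an admissible $\Lambda$ such that
\begin{equation}\label{slice}
\lambda_n=\langle\Lambda_n,e_n\rangle=\sum_ke^{int_k}\Lambda_n^{(k)},\qquad n\in\Z.
\end{equation}
One can take $C\le2\sqrt2\,\|\lambda\|_{w\to1/\psi}$.
\end{stmt}

By Cauchy's inequality, the series converges absolutely and uniformly in $n$. The proof rests on an analogue of the factorization theorem of Jury and Martin for complete Pick spaces \cite{JM2019}. We obtain it from an obstacle problem and the ground state representation (see, e.g., \cite{FS2008}).

\begin{stmt}{5.3. Lemma.}
Let $x\colon\Z\to\mathbb C^d$ be finitely supported. There is $h\in\mathcal D$ with $h_n\ge|x_n|$ and $\|h\|_\psi\le2\|x\|_\psi$, such that
$$\Big\|\frac{x}{h+\epsilon}\,z\Big\|_\psi^2\le2\|z\|_\psi^2$$
for all $\epsilon>0$ and all finitely supported scalar sequences $z$.
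\end{stmt}

\pf Let $S=\supp x$ and $\gamma_n=\gamma_n(x)$, so that $\sum_n\gamma_n=2\|x\|_\psi^2$. Consider
$$\tfrac12\|h\|_\psi^2-\sum_{n\in S}\gamma_n\log h_n$$
on the closed convex set of real $h\in\mathcal D$ with $h\ge|x|$. This functional is convex, continuous and coercive, so it has a minimizer $h$. Increasing a single coordinate shows that
\begin{equation}\label{super}
(Lh)_n:=\sum_mc_{|m-n|}(h_n-h_m)\ge\begin{cases}\gamma_n/h_n,&n\in S,\\0,&n\notin S.\end{cases}
\end{equation}
Moving from $h$ towards $|x|$ gives $\|h\|_\psi^2\le\|h\|_\psi\|x\|_\psi+2\|x\|_\psi^2$. Hence $\|h\|_\psi\le2\|x\|_\psi$.

Put $g=h+\epsilon$ and $y=z/g$. Summing the identity
$$|z_m-z_n|^2=g_mg_n|y_m-y_n|^2+(g_m-g_n)(g_m|y_m|^2-g_n|y_n|^2)$$
and using \eqref{super}, we obtain
\begin{align*}
\|z\|_\psi^2&=\sum_{m<n}c_{n-m}g_mg_n|y_m-y_n|^2+\sum_n(Lh)_ng_n|y_n|^2\\
&\ge\sum_{m<n}c_{n-m}g_mg_n|y_m-y_n|^2+\sum_{n\in S}\gamma_n|y_n|^2.
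\end{align*}
Label each pair $\{m,n\}$ so that $|x_m|\le|x_n|$. The pair contributes to $\|xy\|_\psi^2$ only if $n\in S$, and then
$$|x_my_m-x_ny_n|^2\le2g_mg_n|y_m-y_n|^2+2|x_m-x_n|^2|y_n|^2.$$
Summation gives $\|xy\|_\psi^2\le2\|z\|_\psi^2$. \qed

\medskip
{\bf Proof of Theorem 5.2.} If \eqref{slice} holds, then \eqref{wnorm} gives $|\langle\lambda y,x\rangle|\le\|\Lambda x\|_\psi\|y\|_w$. So $\lambda\in\Mult(w,1/\psi)$.

Conversely, let $\|\lambda\|_{w\to1/\psi}=1$. On finitely supported $F\colon\Z\to l^2(b)$ define the seminorm
$$\|F\|_*=\inf\sum_i\|x^i\|_\psi\|G^i\|_{1/\psi}.$$
The infimum is over finite representations $F=\sum_ix^iG^i$, with scalar $x^i$ and $l^2(b)$-valued $G^i$, all finitely supported. We claim that
\begin{equation}\label{hb}
|\langle\lambda,f\rangle|\le2\sqrt2\,\|F\|_*\qquad\text{if }F_n=f_ne_n\text{ with scalar }f_n.
\end{equation}

Take a representation of $F$, rescaled so that $\|x^i\|_\psi=\|G^i\|_{1/\psi}$, and let $s^2=\sum_i\|x^i\|^2_\psi$. Apply Lemma 5.3 to $x=(x^i)_i$, and put $y=f/(h+\epsilon)$. Then
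$$y_ne_n=\sum_i\frac{x_n^i}{h_n+\epsilon}\,G^i_n.$$
The dual form of the inequality in Lemma 5.3, applied in each coordinate, together with \eqref{wnorm} gives $\|y\|_w\le\sqrt2\,s$. Hence
$$\Big|\sum_n\lambda_nf_n\frac{h_n}{h_n+\epsilon}\Big|=|\langle\lambda y,h\rangle|\le\|y\|_w\|h\|_\psi\le2\sqrt2\,s^2.$$
Since $h>0$ on $\supp f$, letting $\epsilon\to0$ proves \eqref{hb}.

By the Hahn--Banach theorem, the functional in \eqref{hb} extends to all $F$ with the same bound. The extension has the form $F\mapsto\sum_n\langle\Lambda_n,F_n\rangle$ with $\Lambda_n\in\mathcal A$, and \eqref{slice} holds. Testing it on $F=xG$ gives $\|\Lambda x\|_\psi\le2\sqrt2\,\|x\|_\psi$. \qed

\medskip
Now let $t_k=k\theta$ for $k\ge0$, where $\zeta=e^{i\theta}$ is not a root of unity. For $\psi=|1-e^{it}|^\beta$, $0<\beta<1$, this is the setting of the conjecture in \cite[5.12]{NV2014}. We regard elements of $\mathcal A$ as power series, continuous on the closed unit disc $\overline{\mathbb D}$. Then \eqref{slice} reads $\lambda_n=\Lambda_n(\zeta^n)$.

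Call $B\subset\Z$ \emph{thin} if $\sum_{n\in B}|x_n|^2\le C\|x\|_\psi^2$ on $\mathcal D$. Equivalently, $\#J\le C'\Capa(J)$ for all finite $J\subset B$. Translates and finite unions of thin sets are thin. The set $\Z$ is not thin, because $\psi$ is continuous and $\psi(0)=0$.

\begin{stmt}{5.4. Theorem.}
{\bf(1)} Every $\lambda\in\Mult(w)$ has a sliced decomposition $\lambda_n=\Lambda_n(\zeta^n)$ with an admissible $\Lambda$.

\smallskip\noindent{\bf(2)} All sequences of this form belong to $\Mult(w)$ if and only if $\mathcal A$ is an algebra.

\smallskip\noindent{\bf(3)} Let $b_k=(1+k)^{-s}$, $s>1$. Then for any such decomposition
$$\sigma(T_\lambda)=\clos\{\lambda_n:n\in\Z\}\ \cup\bigcap_{B\ \mathrm{thin}}\clos\bigcup_{n\notin B}\Lambda_n(\overline{\mathbb D}).$$

\noindent{\bf(4)} The two-sided superposition $\sum_{k\in\Z}(1+|k|)^{-s}/\psi(t-k\theta)$, $s>1$, has the SLP, although every point of $\T$ is singular for it.
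\end{stmt}

\pf (1) Since $w\ge b_0/\psi$, we have $\Mult(w)\subset\Mult(w,1/\psi)$, and Theorem 5.2 applies.

For the other parts we need the following fact, which also holds when $k$ ranges over $\Z$.
\begin{itemize}
\item[$(*)$] \emph{If $\Lambda$ is admissible and $\epsilon>0$, there is a thin set $B$ such that, whenever $n\notin B$ and $|z|=1$, some $m$ satisfies $|z-\zeta^m|<\epsilon$ and $|\Lambda_n(z)-\Lambda_m(\zeta^m)|<\epsilon$.}
\end{itemize}
Indeed, bounded subsets of $\mathcal A$ are equicontinuous on the circle. Fix $d$ with $c_d>0$. If $L$ is large, then for all $n$ and $z$ there is $m\in\{n,n+d,\dots,n+Ld\}$ with $|z-\zeta^m|<\epsilon$ and $|\Lambda_n(z)-\Lambda_n(\zeta^m)|<\epsilon/2$. By \eqref{adm}, the set $\{n:\|\Lambda_{n+d}-\Lambda_n\|_\infty>\epsilon/(2L)\}$ is thin. Take for $B$ the union of its translates by $0,-d,\dots,-Ld$.

(2) Let $\mathcal A$ be an algebra. Its multiplication is bounded, by the closed graph theorem and uniform boundedness. For admissible $\Lambda$ and finitely supported $Y\colon\Z\to\mathcal A$,
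$$\|\Lambda_mY_m-\Lambda_nY_n\|\le C\|Y_m-Y_n\|+C\|\Lambda_m-\Lambda_n\|\,\|Y_n\|.$$
Applying \eqref{adm} to $x_n=\|Y_n\|$, we get $\|\Lambda Y\|_\psi\le C\|Y\|_\psi$. By \eqref{wnorm}, $\|y\|_w$ is the supremum of $|\sum y_nY_n(\zeta^n)|$ over $\|Y\|_\psi\le1$. Hence $\|\lambda y\|_w\le C\|y\|_w$. The same estimate shows that products of admissible families are admissible.

Conversely, suppose that all admissible families give multipliers, and let $\varphi_1,\varphi_2\in\mathcal A$. Constant families are admissible, so $(\varphi_1\varphi_2)(\zeta^n)$ is a multiplier. By (1) it equals $\Lambda_n(\zeta^n)$ for an admissible $\Lambda$. Since $\Z$ is not thin, $(*)$ shows that $\varphi_1\varphi_2$ lies in the uniform closure of the bounded set $\{\Lambda_n\}\subset\mathcal A$. By Fatou's lemma, $\varphi_1\varphi_2\in\mathcal A$.

(3) Here $\mathcal A$ is the analytic part of the Sobolev algebra $H^{s/2}(\T)$. By Moser's estimate \cite[Sec.~3.1]{Tay1991}, the $H^{s/2}$ norm of $1/\varphi$ is bounded in terms of the norm of $\varphi$ and a positive lower bound for $|\varphi|$. After subtracting a constant from $\lambda$, we must show that $\lambda$ is invertible in $\Mult(w)$ if and only if, for some $\delta>0$ and some thin $B$,
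\begin{equation}\label{inv}
\inf_n|\lambda_n|\ge\delta,\qquad|\Lambda_n|\ge\delta\ \text{ on }\overline{\mathbb D}\ \text{ for }n\notin B.
\end{equation}

Assume \eqref{inv}. Since $\psi$ is bounded, every bounded family supported in $B$ is admissible. So we may replace $\Lambda_n$ by the constant $\lambda_n$ for $n\in B$. Then the functions $1/\Lambda_n$ are bounded in $\mathcal A$, and $\gamma_n(1/\Lambda)\le C\gamma_n(\Lambda)$. Thus $1/\Lambda$ is admissible, and $1/\lambda\in\Mult(w)$ by (2).

Conversely, let $1/\lambda_n=\Lambda'_n(\zeta^n)$ with $\Lambda'$ admissible. The admissible family $\Lambda\Lambda'-1$ represents the zero sequence. By $(*)$ and the maximum principle, $|\Lambda_n\Lambda_n'-1|\le1/2$ on $\overline{\mathbb D}$ for $n$ outside a thin set. This gives \eqref{inv}.

(4) Now $\mathcal A=H^{s/2}(\T)$, and the proofs of (1) and (2) are unchanged. If $\inf|\lambda_n|\ge\delta$, then by $(*)$ we have $|\Lambda_n|\ge\delta/2$ on the circle for $n$ outside a thin set. This is all that is needed to invert in $H^{s/2}(\T)$, so the argument in (3) gives $1/\lambda\in\Mult(w)$. \qed

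\section{Hidden spectrum at a single singular point}

\begin{stmt}{6.1. Theorem.}
The SLP fails for each of the following weights, all of which satisfy $w^{\pm1}\in L^1$ and $\Sigma(w)=\{0\}$:

\smallskip\noindent{\bf(1)} the weight equal to $|t|^{-1/2}$ on $(-\pi,0)$ and to $1$ on $(0,\pi)$;

\smallskip\noindent{\bf(2)} a certain even weight which is nonincreasing on $(0,\pi)$;

\smallskip\noindent{\bf(3)} a certain even weight in $(A_1)\subset(A_2)$.
\end{stmt}

Thus in \eqref{mod} one can omit neither the comparison of the two sides of $\xi$ nor the comparison of neighboring scales. Nor can either hypothesis of Corollary 4.6 be omitted. We first show how to assemble a sequence of multipliers into a single one.

\begin{stmt}{6.2. Lemma.}
Let $w^{\pm1}\in L^1$. Let $T_i$ be convolutions with bounded functions, such that $\sup_i\|T_i\|<\infty$ on $L^2(w)$. There is $\lambda\in\Mult(w)$ with the following properties.

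\smallskip\noindent{\bf(i)} Each nonzero $\lambda_n$ is within $1/2$ of a value of the symbol of some $T_i$.

\smallskip\noindent{\bf(ii)} $\|T_\lambda^n\|\ge\limsup_i\|T_i^n\|$ for all $n\ge1$.

\smallskip\noindent{\bf(iii)} If $I-T_\lambda$ is invertible, then the operators $I-T_i$ are uniformly bounded below for large $i$.
\end{stmt}

\pf Each $T_i$ is a Hilbert--Schmidt operator on $L^2(w)$. By dominated convergence, the Fej\'er means of its kernel approximate it in norm. So, at the cost of errors which are less than $1/2$ and tend to $0$, we may assume that the symbols are finitely supported. Let $Q_i$ be the orthogonal projection onto the finite-dimensional sum of the ranges of $T_i$ and $T_i^*$. Then $T_i=Q_iT_iQ_i$.

Multiplication by $e^{int}$ is unitary and tends weakly to $0$ as $n\to\infty$. Conjugation by it shifts the symbol. Conjugating the $T_i$ one after another, we make the supports of their symbols disjoint and arrange that $\|Q_iQ_l\|\le4^{-\max(i,l)}$ for $i\ne l$. By the Cotlar--Stein lemma, $\sum T_i$ converges strongly to a multiplier $T_\lambda$, and (i) holds. Moreover $\|(T_\lambda-T_i)Q_i\|\to0$. The range of $Q_i$ reduces $T_i$, and $T_i=0$ on its orthogonal complement. This gives (ii) and (iii). \qed

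\medskip
{\bf Proof of Theorem 6.1.} Here we integrate with respect to $dt$. If $k$ is a probability density and $Tf(t)=\int k(s)f(t-s)\,ds$, Jensen's inequality gives
\begin{equation}\label{jensen}
\|T\|^2\le\operatorname*{ess\,sup}_t\frac1{w(t)}\int k(s)w(t+s)\,ds.
\end{equation}

(1) Let $A_\epsilon^\pm f(t)=\epsilon^{-1}\int_0^\infty e^{-s/\epsilon}f(t\mp s)\,ds$. The symbols of these operators are $1/(1\pm in\epsilon)$. The averages of $w$ over the intervals $[t,t+h]$, $h>0$, are at most $Cw(t)$. So $\sup_\epsilon\|A_\epsilon^+\|<\infty$ by \eqref{jensen}. The operator $I-2A_\epsilon^+$ has a unimodular symbol, and its inverse is $I-2A_\epsilon^-$. Since $A_\epsilon^-1_{(0,\epsilon)}\ge e^{-2}$ on $(-\epsilon,0)$, we have $\|A_\epsilon^-\|\gtrsim\epsilon^{-1/4}$. Apply Lemma 6.2 to $T_i=2A^+_{1/i}$. By (i), $|1-\lambda_n|\ge1/2$ for all $n$. By (iii), $I-T_\lambda$ is not invertible.

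(2) Put $W_i(t)=\exp\sum_{l=1}^i(l-|t|/\epsilon_l)_+$ and $w=\lim W_i$. Starting from $\epsilon_1=1$, choose $\epsilon_{i+1}\le\epsilon_i/2$ so small that $\int(W_{i+1}-W_i)\le\epsilon_i/2$. Then $\int(w-W_i)\le\epsilon_i$, and $\log W_i$ has Lipschitz constant at most $2/\epsilon_i$. Since $i\epsilon_i\to0$, we have $\Sigma(w)=\{0\}$. Let $T_i$ correspond to the uniform density on $[\epsilon_i,2\epsilon_i]$. By \eqref{jensen}, $\|T_i\|^2\le e^4+1$.

Fix $n\ge2$ and let $i$ be large. Let $f$ be the indicator of $[-(2n+1)\epsilon_i,-(n-1)\epsilon_i]$. Then $T_i^nf=1$ on $[-\epsilon_i,\epsilon_i]$, where $w\ge w(\epsilon_i)$. On $\supp f$ we have $w\le e^{2-n}w(\epsilon_i)$. Hence $\|T_i^n\|^2\ge2e^{n-2}/(n+2)$. Lemma 6.2 gives a multiplier with $\|\lambda\|_\infty\le3/2$ and spectral radius at least $\sqrt e>3/2$.

(3) The weights $g_\delta(t)=\min(1,(\delta/|t|)^{1/2})$ have uniformly bounded $(A_1)$ constants. Hence every integrable sum of positive multiples of their translates is in $(A_1)$. Put
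$$w_i(t)=\sum_{|l|\le i^2}4^{i^2-|l|}g_{\delta_i}(t-l\epsilon_i),\qquad W_i=1+w_1+\dots+w_i,\qquad w=\lim W_i.$$
The parameters are chosen inductively, with $\delta_0=1$. First take $\epsilon_i\le2^{-i}$ so that $W_{i-1}$ varies by at most $1$ on arcs of length $2\epsilon_i$. Then take $\delta_i<\min(\epsilon_i,\delta_{i-1})$ so that
$$\int w_i\le2^{-i}\delta_{i-1},\qquad4^{i^2}g_{\delta_i}(\epsilon_i/2)\le2^{-i}.$$
It follows that $w\in(A_1)$, $\Sigma(w)=\{0\}$, $\int(w-W_i)\le\delta_i$, and $\delta_i/\epsilon_i\to0$.

Let $T_i$ correspond to the uniform density on $[\epsilon_i-\delta_i,\epsilon_i+\delta_i]$. For $s$ in this interval,
$$w_i(t+s)\le\sqrt2\,w_i(t+\epsilon_i)\le\sqrt2\,(4w_i(t)+1),\qquad W_{i-1}(t+s)\le W_{i-1}(t)+1.$$
The average of $(w-W_i)(t+s)$ over this interval is at most $1/2$. So $\sup\|T_i\|<\infty$ by \eqref{jensen}.

Fix $n\ge1$ and let $i$ be large. Let $f$ be the indicator of $\{|t+n\epsilon_i|\le(n+1)\delta_i\}$. Then $T_i^nf=1$ on $[-\delta_i,\delta_i]$, where $w\ge4^{i^2}$. Since $\sup W_{i-1}=o(4^{i^2})$, we have $W_i\le2\cdot4^{i^2-n}$ on $\supp f$. Therefore $\int|f|^2w\le5(n+1)\delta_i4^{i^2-n}$, and
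$$\|T_i^n\|^2\ge\frac{2\cdot4^n}{5(n+1)}.$$
Lemma 6.2 gives a multiplier with $\|\lambda\|_\infty\le3/2$ and spectral radius at least $2$. \qed

\end{document}
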